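\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\I{\mathcal I}
\def\bt{\boldsymbol t}
\DeclareMathOperator{\ord}{ord}

\title{Co-Axial Metrics on the Sphere and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $n+3$ non-integer and $m\ge1$ integer cone angles, and let $A$ be the set of positions of the cone points for which the sphere carries a co-axial metric of curvature $1$ with these angles. Chen, Lin and Yang proved that (i)~$A$ is finite if $m=1$, with an exact count with multiplicities if also $n=0$, and (ii)~$A$ is an algebraic set of dimension at most $m-1$ if $m\ge 2$. We give a short proof of these results, including their bounds and arithmetic statements, by comparing the degree of a polynomial with the number of its known zeros. For $n=0$, $m=1$, the set $A$ is the zero set of an explicit Wronskian, and all the multiplicities equal one.
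\end{abstract}

\section{Introduction}

A conformal metric $\frac12{\rm e}^u|{\rm d}x|^2$ of curvature $1$ on the Riemann sphere, with angle $2\pi\theta_p$ at each of the points $p=0,1,\infty,t_1,\dots,t_{n+m}$, is the same thing as a solution of
\begin{equation}\label{pde}
\begin{gathered}
\Delta u+{\rm e}^u=4\pi\sum_{p\ne\infty}(\theta_p-1)\delta_p\quad\text{in }\R^2\cong\C,\\
u(x)=-2(1+\theta_\infty)\ln|x|+O(1)\quad\text{as }|x|\to\infty .
\end{gathered}
\end{equation}
We fix the angles and let $\bt=(t_1,\dots,t_{n+m})$ vary in the set $\Omega\subset\C^{n+m}$ where $0,1,t_1,\dots,t_{n+m}$ are distinct. Here $n\ge0$ and $m\ge1$. The numbers $\theta_0,\theta_1,\theta_\infty,\theta_{t_1},\dots,\theta_{t_n}$ are positive non-integers, and $\Q_\theta$ is the field they generate over $\Q$. The remaining ones are integers, and we abbreviate
\[
s_j:=t_{n+j},\qquad \ell_j:=\theta_{t_{n+j}}\in\Z_{\ge2},\qquad 1\le j\le m .
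\]
By Liouville's formula, every solution has the form
\begin{equation}\label{liouville}
u=\ln\frac{8|h'|^2}{(1+|h|^2)^2},
\end{equation}
where the \emph{developing map} $h$ is multi-valued, meromorphic and locally univalent away from the cone points. The solution is \emph{co-axial} if $h$ can be chosen so that analytic continuation only multiplies it by constants of modulus one. Put
\[
A:=\{\bt\in\Omega\mid \text{\eqref{pde} has a co-axial solution}\}.
\]

Mondello and Panov \cite{MP} determined the possible angles of spherical metrics on the sphere, apart from a boundary case in which all metrics are co-axial. Eremenko \cite{E} then found all the angles for which $A\ne\varnothing$. The main results of Chen, Lin and Yang \cite[Theorems 1.5, 1.6 and 1.10]{CLY} describe the set $A$ itself. They are contained in the following three theorems, which we prove here.

\begin{Theorem}\label{thm-finite}
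If $m=1$, then $\#A\le M:=2^{n+2}(\ell_1-1)!$. The coordinates of the points of $A$ are algebraic over $\Q_\theta$, and together they generate a Galois extension of $\Q_\theta$ of degree at most $M!$.
\end{Theorem}

\begin{Theorem}\label{thm-sharp}
Let $n=0$ and $m=1$, and write $\theta=\ell_1$. Suppose that, for some $\epsilon_0,\epsilon_1\in\{\pm1\}$, the number $k=\theta_\infty+\epsilon_0\theta_0+\epsilon_1\theta_1$ is an integer congruent to $\theta$ modulo $2$. If $\theta\le|k|$, then $A$ is empty. If $\theta>|k|$, then $A$ consists of exactly $(\theta^2-k^2)/4$ distinct points, each of degree at most $(\theta^2-k^2)/4$ over $\Q_\theta$.
\end{Theorem}

In \cite{CLY} the points are counted with certain intersection multiplicities. Theorem~\ref{thm-sharp} needs none, and we check in Proposition~\ref{prop-mult} that they all equal one.

\begin{Theorem}\label{thm-dim}
For every $m\ge1$, the set $A$ is a Zariski closed subset of $\Omega$, defined over $\Q_\theta$, of dimension at most $m-1$. Each $\bt\in A$ has transcendence degree at most $m-1$ over $\Q_\theta$, and hence over $\overline\Q$ if the $\theta_p$ are algebraic.
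\end{Theorem}

The proofs in \cite{CLY} pass through Fuchsian equations. They distinguish cases according to which $s_j$ are zeros or poles of $h$, and they study a polynomial system at infinity. The exact count uses a Jacobi matrix from \cite{EGT2}, a degeneration to hypergeometric equations, and the connection formulas for those equations. We need none of these steps. One degree count (Lemma~\ref{lem-key}) gives a description of $A$ that covers all cases at once. A second (Lemma~\ref{lem-dim}) bounds the dimension. A third gives Theorem~\ref{thm-sharp}: $A$ is the set of zeros in $\C\setminus\{0,1\}$ of the Wronskian of the $\theta$ functions
\[
1,x,\dots,x^{(\theta+k)/2-1},\quad f,xf,\dots,x^{(\theta-k)/2-1}f,\qquad\text{where } f=x^{\epsilon_0\theta_0}(x-1)^{\epsilon_1\theta_1}.
\]
The outside results we use are the local form of a developing map, the main theorem of elimination theory, and B\'ezout's inequality.

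Several ingredients have earlier sources. The product form of $h$ is in \cite{CWWX,E}. The polynomial $G$ below, and the idea of applying B\'ezout's theorem to its coefficients, come from \cite{CLY}. Wronskians of pairs of quasi-polynomials were applied to metrics with two non-integer angles in \cite{EGT1}. Lemma~\ref{lem-dim} adapts the classical fact that critical values are local coordinates on Hurwitz spaces, and the count in Section~\ref{sec-sharp} is the classical Pl\"ucker count of inflection points. Our Wronskian is a Pad\'e determinant for $f$. Determinants of this kind are familiar from the sixth Painlev\'e equation \cite{Masuda,Yamada}, and we claim no novelty for them as special functions.

There are also geometric approaches. Finiteness for symmetric metrics with four cone points is proved with nets in \cite[Section~2]{EGT2}. For $m=1$, the form ${\rm d}h/h$ has one zero and prescribed residues; such forms are counted by flat geometry in \cite{GT} and by intersection theory in \cite{CP}. Dimensions of moduli spaces of dihedral metrics, a class containing the co-axial ones, are computed with measured foliations in \cite{LX}. We do not rely on these works.

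Section~\ref{sec-wronskian} translates the problem into a condition on two polynomials. Theorems~\ref{thm-finite} and~\ref{thm-dim} are proved in Section~\ref{sec-dim}, and Theorem~\ref{thm-sharp} in Section~\ref{sec-sharp}.

\section{Developing maps and pairs of polynomials}\label{sec-wronskian}

Let $\I:=\{0,1,t_1,\dots,t_n\}$ and $d:=\sum_{j=1}^m(\ell_j-1)$. For a choice of signs $\epsilon=(\epsilon_p)_{p\in\I}$, put
\[
a_p:=\epsilon_p\theta_p,\qquad k:=\theta_\infty+\sum_{p\in\I}a_p,\qquad
m_1:=\frac{d-n-1-k}2,\qquad m_2:=\frac{d-n-1+k}2 .
\]
Call $\epsilon$ \emph{admissible} if $m_1,m_2\in\Z_{\ge0}$. Note that $m_1+m_2+n+1=d$. Define
\[
f:=\prod_{p\in\I}(x-p)^{a_p},\qquad \Pi:=\prod_{p\in\I}(x-p).
\]
For nonzero polynomials $P,Q$, set $h:=fP/Q$. The Wronskian of $fP$ and $Q$ is
\begin{equation}\label{G}
(fP)'Q-fPQ'=\frac f\Pi\,G,\qquad G:=\Pi\,(P'Q-PQ')+PQ\sum_{p\in\I}\frac{a_p\Pi}{x-p}.
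\end{equation}
The polynomial $G$ is nonzero, because $f$ is not rational and so $h$ is not constant. It has three evident properties.
\begin{enumerate}
\item[(G1)] $G(p)=a_p\Pi'(p)P(p)Q(p)$ for $p\in\I$.
\item[(G2)] $\deg G\le\deg P+\deg Q+n+1$. For monic $P,Q$, the coefficient of $G$ in that degree is $\sum_p a_p+\deg P-\deg Q$.
\item[(G3)] If $P,Q$ are coprime, then $h$ has local degree $1+\ord_{x_0}G$ at each $x_0\in\C\setminus\I$. Indeed, $h'=fG/(\Pi Q^2)$ and $(1/h)'=-G/(\Pi fP^2)$.
\end{enumerate}

\begin{Lemma}\label{lem-key}
Let $\epsilon$ be admissible and $\bt\in\Omega$, and let $P,Q$ be nonzero polynomials with $\deg P\le m_1$ and $\deg Q\le m_2$. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] For each $j$, some nontrivial linear combination of $fP$ and $Q$ vanishes to order at least $\ell_j$ at $s_j$.
\item[{\rm(b)}] $P$ and $Q$ are coprime, and $G=c\prod_{j=1}^m(x-s_j)^{\ell_j-1}$ for some $c\ne0$.
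\end{enumerate}
When they hold, $\deg P=m_1$, $\deg Q=m_2$, and $PQ$ has no zero in $\I$.
\end{Lemma}

\begin{proof}
Assume (a). Compute the Wronskian \eqref{G} near $s_j$ in a basis containing the given combination. This shows that $\ord_{s_j}G\ge\ell_j-1$, with strict inequality if $P(s_j)=Q(s_j)=0$. Therefore
\[
d\le\sum_j\ord_{s_j}G\le\deg G\le\deg P+\deg Q+n+1\le d,
\]
and equality holds throughout. This gives the formula for $G$ and the degrees of $P$ and $Q$, and it shows that no $s_j$ is a common zero of $P$ and $Q$. Any common zero would be a zero of $G$, so $P$ and $Q$ are coprime. By (G1), $PQ$ has no zero in $\I$.

Conversely, (b) and (G3) show that $h$ has local degree $\ell_j$ at $s_j$. So (a) holds with the combination $fP-h(s_j)Q$, or with $Q$ if $h(s_j)=\infty$.
\end{proof}

For admissible $\epsilon$, let $X_\epsilon$ be the set of triples $(\bt,P,Q)$ satisfying these conditions with $P$ and $Q$ monic. Let $A_\epsilon\subset\Omega$ be its projection.

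\begin{Lemma}\label{lem-dictionary}
$A$ is the union of the sets $A_\epsilon$ over all admissible $\epsilon$.
\end{Lemma}

\begin{proof}
We use the standard local form of a developing map \cite[Section~3]{CWWX}: at a cone point $p$ of angle $2\pi\theta_p$, there are a M\"obius map $L$ and a local coordinate $z$ centered at $p$ such that $L\circ h=z^{\theta_p}$.

Let $\bt\in A$, and let $h$ be a developing map with multiplicative monodromy. At $s_j$, the map $h$ is meromorphic of local degree $\ell_j$. If $\theta_p\notin\Z$, then $L$ conjugates the monodromy of $h$ around $p$ to multiplication by ${\rm e}^{2\pi{\rm i}\theta_p}\ne1$. Both maps have the fixed point set $\{0,\infty\}$, so $L$ preserves this set and $h=cz^{\pm\theta_p}$. After replacing $h$ by $1/h$ if necessary, $h\sim cx^{-\theta_\infty}$ at infinity, and the exponents of $h$ on $\I$ define signs $\epsilon$.

Now $h/f$ is single-valued and meromorphic on the sphere, with no zero or pole in $\I$. Thus $h$ is a constant multiple of $fP/Q$, where $P,Q$ are monic, coprime and nonzero on $\I$, and $\deg Q-\deg P=k$. By (G1) and (G3), $G$ has the form in (b). The coefficient in (G2) equals $-\theta_\infty\ne0$, so $\deg P+\deg Q+n+1=d$. Hence $\deg P=m_1$ and $\deg Q=m_2$, so $\epsilon$ is admissible and $\bt\in A_\epsilon$.

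Conversely, let $(\bt,P,Q)\in X_\epsilon$ and $h=fP/Q$. The monodromy of $h$ lies in the unit circle because the $a_p$ are real. By Lemma~\ref{lem-key} and (G3), $h$ has exponent $\pm\theta_p$ at $p\in\I$, local degree $\ell_j$ at $s_j$, and local degree one elsewhere in $\C$. Also $h\sim x^{-\theta_\infty}$ at infinity. So \eqref{liouville} defines a co-axial solution of \eqref{pde}.
\end{proof}

\section{Proofs of Theorems \ref{thm-finite} and \ref{thm-dim}}\label{sec-dim}

\subsection{General setting}

Fix an admissible $\epsilon$. Condition (a) says that for each $j$ the $2\times\ell_j$ matrix
\[
\begin{pmatrix}(fP)^{(i)}(s_j)/f(s_j)\\ Q^{(i)}(s_j)\end{pmatrix}_{0\le i<\ell_j}
\]
has rank at most one. Its $2\times2$ minors are bilinear in $(P,Q)$, and their coefficients are regular functions on $\Omega$ defined over $\Q_\theta$. So $X_\epsilon$ is an algebraic set. The same minors define a closed subset of $\Omega\times\mathbb P^{m_1}\times\mathbb P^{m_2}$, whose projection to $\Omega$ is $A_\epsilon$ by Lemma~\ref{lem-key}. The main theorem of elimination theory says that projection along a projective space preserves closed sets and their field of definition. Hence
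\begin{equation}\label{closed}
A_\epsilon\text{ is Zariski closed in $\Omega$ and is defined over }\Q_\theta .
\end{equation}

\begin{Lemma}\label{lem-dim}
$\dim X_\epsilon\le m-1$.
\end{Lemma}

\begin{proof}
Let $Y\cong\C^*\times X_\epsilon$ be the set obtained by allowing $P$ any nonzero leading coefficient. We show that the $m$ critical values of $h$ define an immersion near any smooth point of $Y$. This gives $\dim Y\le m$, as required.

Fix such a point, and a branch of $f$ near each $s_j$. Put $h_j=h$ if $Q(s_j)\ne0$ at this point, and $h_j=1/h$ otherwise. Then $w_j:=h_j(s_j)$ is holomorphic near the chosen point of $Y$, and
\begin{equation}\label{local}
h_j=w_j+(x-s_j)^{\ell_j}g_j,
\end{equation}
where $g_j$ is holomorphic in $x$ and in the parameters. Let a dot denote differentiation, with $x$ fixed, along a tangent vector to $Y$ such that $\dot w_1=\dots=\dot w_m=0$. We have $\dot h=fN/(\Pi Q^2)$ and $(1/h)^{\textstyle\cdot}=-N/(\Pi fP^2)$, where
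\[
N:=\Pi\,(\dot PQ-P\dot Q)-PQ\sum_{i=1}^n\frac{a_{t_i}\dot t_i\,\Pi}{x-t_i}.
\]
This polynomial has degree at most $m_1+m_2+n+2=d+1$, and it vanishes at $0$ and $1$. By \eqref{local}, it also vanishes to order at least $\ell_j-1$ at each $s_j$. That makes $d+2$ zeros, so $N=0$.

Evaluating $N$ at $t_i$ gives $\dot t_i=0$ for $i\le n$. Then $\dot PQ=P\dot Q$, so $Q$ divides $\dot Q$. Since $Q$ is monic, $\dot Q=0$, and hence $\dot P=0$. Consequently $\dot G=0$, and (b) gives $\dot s_j=0$ for all $j$. The tangent vector is therefore zero.
\end{proof}

\subsection{The case of general $m$}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
The first assertion follows from Lemma~\ref{lem-dictionary}, \eqref{closed} and Lemma~\ref{lem-dim}. The transcendence degree of $\bt\in A$ over $\Q_\theta$ is the dimension of the smallest closed subset of $\Omega$ that contains $\bt$ and is defined over $\Q_\theta$. That subset lies in $A$.
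\end{proof}

\subsection{The case $m=1$}

We use B\'ezout's inequality: polynomials of degrees at most $e_1,\dots,e_d$, where $e_i\ge1$, have at most $e_1\cdots e_d$ isolated common zeros in $\C^d$. This holds whatever other components the zero set has \cite[Example~12.3.1]{F}.

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Here $d=\ell_1-1$, and each $X_\epsilon$ is finite by Lemma~\ref{lem-dim}. Take as unknowns the coordinates of $\bt$ and the roots of the monic polynomials $P$ and $Q$. There are $n+1+m_1+m_2=d$ of them. By (G2), the identity in (b) reads
\begin{equation}\label{system}
G+\theta_\infty(x-s_1)^d=0,
\end{equation}
and the terms in $x^d$ cancel. The left side has total degree at most $d$ in $x$ and the unknowns. So its coefficients are $d$ polynomials in the unknowns, of degrees at most $1,2,\dots,d$.

The solutions with $\bt\in\Omega$ and $P,Q$ coprime form an open subset of the set of all solutions. They are the points of $X_\epsilon$ with an ordering of the roots of $P$ and of $Q$. Thus they are finite in number, and hence isolated. The roots of $P$ and $Q$ are simple, because the local degree of $h$ on $\C\setminus\I$ is either $1$ or $\ell_1>\max(m_1,m_2)$. B\'ezout's inequality now gives
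\[
\#A_\epsilon\le\#X_\epsilon\le\frac{(\ell_1-1)!}{m_1!\,m_2!}.
\]
There are at most $2^{n+2}$ choices of $\epsilon$, so $\#A\le M$.

Since $A$ is finite and defined over $\Q_\theta$, its points are algebraic over $\Q_\theta$ and are permuted by $\operatorname{Gal}(\overline{\Q_\theta}/\Q_\theta)$. Their coordinates therefore generate a Galois extension, whose group acts faithfully on $A$.
\end{proof}

\begin{Remark}
The system \eqref{system} can have solutions at infinity, although the proof of \cite[Theorem~3.6]{CLY} asserts that it has none. Take $n=2$, $\ell_1=4$, $a_0=-a_1$, $a_{t_i}=-\theta_{t_i}$ and $\theta_\infty=\theta_{t_1}+\theta_{t_2}$, so that $P=Q=1$. The top homogeneous part of \eqref{system} then vanishes on the line $s_1=\theta_{t_1}t_2+\theta_{t_2}t_1=0$. The argument above is unaffected, since it counts only isolated affine solutions.
\end{Remark}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

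Write $t=s_1$, so that $d=\theta-1$. Any admissible choice of signs has $k'\equiv\theta\pmod 2$, where $k'$ is its value of $k$. If it differed from the given $\epsilon$ in one place, then $k-k'$ would be $\pm2\theta_0$ or $\pm2\theta_1$. If it differed in both, then $k+k'$ would be $2\theta_\infty$. None of these is an even integer. So only $\epsilon$ can be admissible, and it is so exactly when $\theta>|k|$. By Lemma~\ref{lem-dictionary}, this settles the case $\theta\le|k|$.

Assume $\theta>|k|$, and put
\[
\mu:=m_1+1=\frac{\theta-k}2,\qquad \nu:=m_2+1=\frac{\theta+k}2,\qquad \mu+\nu=\theta .
\]
The function $f=x^{a_0}(x-1)^{a_1}$ does not depend on $t$. Let $W$ be the Wronskian of the $\theta$ functions
\begin{equation}\label{basis}
1,x,\dots,x^{\nu-1},\quad f,xf,\dots,x^{\mu-1}f,
\end{equation}
and let $V$ be their span. Theorem~\ref{thm-sharp} follows from the next statement, since $\mu\nu=(\theta^2-k^2)/4$.

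\begin{Proposition}\label{prop-T}
We have $W=f^\mu\,T/\bigl(x(x-1)\bigr)^{\mu\nu}$, where $T\in\Q_\theta[x]$ has degree $\mu\nu$ and $T(0)T(1)\ne0$. The roots of $T$ are simple, and $A$ is the set of these roots.
\end{Proposition}

\begin{proof}
{\bf Step 1: the degree.} Suppose $V$ has a basis whose expansions at a point $x_0$ begin with $(x-x_0)^{e_1},\dots,(x-x_0)^{e_\theta}$, where the $e_i$ are distinct. By Vandermonde's determinant, the expansion of $W$ begins with a nonzero multiple of $(x-x_0)^E$, where
\begin{equation}\label{order}
E=e_1+\dots+e_\theta-\binom\theta2 .
\end{equation}
The same holds at infinity, for expansions in decreasing powers of $x$.

At $0$, $1$ and $\infty$, the exponents are $0,\dots,\nu-1$ and $a,\dots,a+\mu-1$, with $a=a_0$, $a_1$ and $a_0+a_1=k-\theta_\infty$, respectively. They are distinct because in each case $a\notin\Z$. Hence $E=\mu a-\mu\nu$.

Now $W/f^\mu$ is a rational function over $\Q_\theta$ with no poles in $\C\setminus\{0,1\}$. We have just shown that it has poles of order exactly $\mu\nu$ at $0$ and $1$, and a zero of order exactly $\mu\nu$ at infinity. This proves the first assertion.

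{\bf Step 2: the roots.} For $t\ne0,1$, we have $W(t)=0$ if and only if some nonzero $y=fP-Q\in V$ vanishes to order at least $\theta$ at $t$. Here $P$ and $Q$ are both nonzero, since a nonzero polynomial of degree less than $\theta$ has no zero of order $\theta$. So this is condition (a), and it is equivalent to $t\in A$ by Lemma~\ref{lem-dictionary}.

{\bf Step 3: simplicity.} Take $t$ and $y$ as in Step 2. By Lemma~\ref{lem-key}, $P$ and $Q$ are coprime of degrees $m_1$ and $m_2$. In particular $Q(t)\ne0$, and $y=Q\cdot(h-1)$ has order exactly $\theta$ at $t$ by (G3). Suppose that $\tilde y=f\tilde P-\tilde Q\in V$ has order at least $\theta-1$ at $t$. Then so does the polynomial
\[
\tilde Py-P\tilde y=P\tilde Q-\tilde PQ,
\]
whose degree is at most $\theta-2$. It is therefore zero, and coprimality shows that $\tilde y$ is a constant multiple of $y$. The $\theta$ distinct orders of vanishing at $t$ of the nonzero elements of $V$ must then be $0,1,\dots,\theta-2,\theta$. By \eqref{order}, $\ord_tW=1$.
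\end{proof}

This completes the proof of the three theorems. It remains to compare our count with the weighted count of \cite[Section~5]{CLY}, whose definition we recall. In Heun's form, the Fuchsian equation used there is $Hw=\lambda w$, where
\[
H=x(x-1)(x-t)\Bigl[\partial_x^2+\Bigl(\frac{1-a_0}x+\frac{1-a_1}{x-1}+\frac{1-\theta}{x-t}\Bigr)\partial_x\Bigr]+(\nu-1)(a_0+a_1+\mu-1)\,x .
\]
By the Frobenius method, its solutions have no logarithm at $t$ exactly when $\Phi(\lambda,t)=0$, for a polynomial $\Phi$ that is monic of degree $\theta$ in $\lambda$. Group the components of this curve into two curves, according to whether the solution with exponent $a_0$ or the solution with exponent $0$ at the origin is an eigenvector of the whole monodromy group. The two curves meet over each $t\in A$, at the equation solved by $fP$ and $Q$. The \emph{multiplicity} of $t$ is their intersection number there.

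\begin{Proposition}\label{prop-mult}
Every point of $A$ has multiplicity one.
\end{Proposition}

\begin{proof}
The exponents at $0$, $1$ and $\infty$ show that $H$ preserves the span of $f,\dots,x^{\mu-1}f$ and the span of $1,\dots,x^{\nu-1}$. Its matrices on these spaces are affine in $t$, so their characteristic polynomials $\chi_1(\lambda,t)$ and $\chi_2(\lambda,t)$ have total degrees $\mu$ and $\nu$. For $t\ne0,1$, an eigenfunction in either space is holomorphic at $t$ and cannot vanish there to order $\theta$. It thus has exponent $0$ at $t$, no logarithm occurs, and its eigenvalue is a root of $\Phi(\cdot,t)$.

At $t=0$ the two matrices are triangular. Their diagonal entries are $e(a_0+\theta-1-e)$, where $e$ runs over the exponents of \eqref{basis} at $0$. These entries are distinct, since no two such exponents add up to $a_0+\theta-1$. So $\chi_1\chi_2$ has $\theta$ distinct roots for generic $t$, and $\Phi=\chi_1\chi_2$.

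Along $\chi_1=0$ the solution with exponent $a_0$ is a monodromy eigenvector, and along $\chi_2=0$ the one with exponent $0$ is. Both are eigenvectors only when $t$ lies in the finite set $A$. Hence $\chi_1=0$ and $\chi_2=0$ are the two curves in the definition. By B\'ezout's theorem the multiplicities sum to at most $\mu\nu=\#A$, so each is one.
\end{proof}

\begin{Example}
If $k=\theta-2$, then $\mu=1$ and $W$ is a constant multiple of $f^{(\theta-1)}$. For $\theta=2$ this gives $T=(a_0+a_1)x-a_0$, so $A=\{-a_0/\theta_\infty\}$. For $\theta=3$ it gives
\[
T=(a_0+a_1)(a_0+a_1-1)x^2-2a_0(a_0+a_1-1)x+a_0(a_0-1),
\]
with roots $\bigl(a_0\theta_\infty\pm\sqrt{-a_0a_1\theta_\infty}\bigr)/\bigl((a_0+a_1)\theta_\infty\bigr)$. Both agree with the examples in \cite[Section~5]{CLY}.
\end{Example}

\end{document}
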